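\documentclass{amsart}

\usepackage{a4wide, enumerate, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\defn}[1]{\emph{#1}}

\title[A short proof of rationality for diagrams with $k$ crossings]
{A short proof of rationality for chord and hyperchord diagrams with $k$ crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pilaud and Ru\'e proved that the generating function of the perfect matchings, partitions, chord diagrams or hyperchord diagrams with $k$ crossings is rational in the generating function of the crossing-free ones.
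We give a short proof.
Merging the blocks that cross turns the crossings into weights on a crossing-free configuration.
This yields one equation $T=x\Psi(T)$ for all $k$ at once, and the theorem follows from Taylor's formula.
The same equation gives the asymptotic number of configurations.
It also shows that, when the block sizes are restricted, rationality holds for all $k$ if and only if the set of allowed sizes is ultimately periodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Configurations and their crossings}

Place $n\ge 0$ vertices on a circle and label them in cyclic order.
A \defn{block} is a non-empty set of vertices, and its \defn{chords} are the segments joining two of its vertices.
Two chords \defn{cross} if their four endpoints are distinct and alternate around the circle.
A \defn{crossing} between two distinct blocks consists of a chord of the first and a chord of the second that cross, so two blocks may have several crossings.

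Fix a non-empty set $S$ of positive integers.
An \defn{$S$-diagram} is a set of blocks with sizes in~$S$.
Its blocks may overlap and need not cover the vertices.
It is an \defn{$S$-partition} if each vertex lies in exactly one block.
For $S=\{2\}$ these are the chord diagrams and the perfect matchings.
When all sizes are allowed, they are the hyperchord diagrams and the partitions.

Throughout, $\cC$ is either the family of $S$-partitions or the family of $S$-diagrams, and its members are called \defn{configurations}.
We write
\[
C(x,y,z)=\sum_{k\ge0}C_k(x,y)\,z^k
\]
for its generating function, where $x$, $y$ and $z$ mark vertices, blocks and crossings.
For every series denoted by a capital letter, the subscript $k$ likewise means the coefficient of $z^k$.

\subsection{The rationality theorem}

The set $S$ is \defn{ultimately periodic} if its indicator sequence is periodic from some point on.
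This includes the finite sets and the four families named above, and it makes the series
$\sigma(t):=\sum_{s\in S}t^s$
rational.
Our aim is a simple proof of the main result of V.~Pilaud and J.~Ru\'e~\cite[Theorem~1.1]{PR}.

\begin{theorem}\label{theo:rationality}
If $S$ is ultimately periodic, then $C_k\in\Q(x,y,C_0)$ for every $k\ge 0$.
\end{theorem}

The hypothesis on $S$ is made in~\cite{PR} for partitions (Section~2.10), but is omitted for hyperchord diagrams (Section~3.8).
It is necessary in both cases, by Proposition~\ref{prop:converse} below.
Theorem~\ref{theo:rationality} therefore covers every set $S$ for which the statement is true.

The proof rests on two facts.
\begin{enumerate}[(i)]
\item If the blocks that cross are merged, a configuration becomes a crossing-free one in which a block of size $s$ carries a weight $w_s(y,z)$.
\item For arbitrary weights, crossing-free configurations are counted by an explicit equation $T=x\Psi(T)$.
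\end{enumerate}
The coefficient of $z^k$ in this equation is linear in $T_k$, and the theorem follows by induction on~$k$.

The only earlier proof of the general statement that we know is that of~\cite{PR}.
It keeps the blocks involved in crossings, which form the core, and fills the regions between them with crossing-free configurations.
This calls for a classification of the regions by boundary arcs and peaks, an enumeration of marked fillings, and a rerooting argument.
One then needs an algebraic equation for~$C_0$, which for diagrams is found by elimination from a further decomposition.
Here the first three steps disappear, and the last is replaced by the direct count~(ii).
For partitions, the theorem was first proved by M.~B\'ona~\cite{Bona}.

Several ingredients are borrowed.
For partitions, (i) is the classical decomposition into connected components, see J.~Beissinger~\cite{Beissinger} and the non-crossing closure of F.~Lehner~\cite{Lehner}, and (ii) is the relation between moments and free cumulants~\cite{Speicher}.
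For matchings, the resulting equation appears in~\cite[Section~2.2]{PR}, where it serves to count connected matchings.
That paper also uses crossing components to generate cores, and Lemma~\ref{lem:finite} is its finiteness argument.
Crossing-free chord and hyperchord diagrams were counted by P.~Flajolet and M.~Noy~\cite{FN} and by M.~Klazar~\cite{Klazar}, and our count adapts the usual decomposition of a polygon dissection at its root edge.
The final induction is the standard proof of the formal implicit function theorem.
What we add is that merging still works when blocks share vertices, and that the equation it produces is all the theorem requires.

\subsection{Asymptotic estimates}

The same equation gives the second result of Pilaud and Ru\'e \cite[Theorem~1.2]{PR}, by one argument for all families.
Put $d:=\gcd(S)$ for partitions and $d:=1$ for diagrams, so that the number of vertices is always a multiple of~$d$.

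\begin{theorem}\label{theo:asymptotic}
Let $S$ be arbitrary and let $k\ge1$ be such that $C_k\ne0$.
There are constants $\Lambda,\rho>0$, with $\rho$ independent of $k$, and an integer $1\le r\le k$ such that
\[
[x^n]\,C_k(x,1)\sim\Lambda\,n^{r-\frac32}\,\rho^{-n}
\qquad (n\to\infty,\ d\mid n).
\]
If $2\in S$, then $r=k$ and $\Lambda=\Lambda_0\lambda^k/k!$, where $\Lambda_0$ and $\lambda$ do not depend on $k$.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c}
family & $\Lambda_0\sqrt{\pi}$ & $\lambda$ & $\rho^{-1}$\\
\hline
perfect matchings & $2\sqrt2$ & $1/2$ & $2$\\
partitions & $1$ & $1/32$ & $4$\\
chord diagrams & $\frac14\sqrt{99\sqrt2-140}$ & $2\sqrt2-2$ & $6+4\sqrt2$\\
hyperchord diagrams & $\simeq0.001828$ & $\simeq0.8707$ & $\simeq64.97$
\end{tabular}
\medskip
\caption{The constants of Theorem~\ref{theo:asymptotic} for the four basic families.}
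\label{table:values}
\end{table}

Table~\ref{table:values} lists the constants.
The exponents and growth rates agree with~\cite[Table~1]{PR}.
So does $\Lambda$ for matchings, but not for the other three families.
As a check on our values, the number of partitions with one crossing is $\binom{2n-5}{n-4}\sim 4^n/(32\sqrt{\pi n})$, see~\cite{Bona} or~\cite[Section~2.9]{PR}.

\subsection{Overview}

Section~\ref{sec:rationality} is the whole proof of Theorem~\ref{theo:rationality} and uses no outside result.
The other two sections are complements: Section~\ref{sec:asymptotic} proves Theorem~\ref{theo:asymptotic}, and Section~\ref{sec:limits} shows that periodicity is necessary.
The four classical theorems they use are stated in Appendix~\ref{app:tools}.

\section{Crossings as block weights}\label{sec:rationality}

\subsection{Connected configurations}

We say that a chord crosses a set of vertices if it crosses one of its chords, that is, if the set has vertices strictly on both sides of it.
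Two sets cross if a chord of one crosses the other.

\begin{definition}
The \defn{components} of a configuration are those of the graph on its blocks in which two blocks are adjacent when they cross.
The \defn{support} of a component is the union of its blocks.
A configuration is \defn{connected} if it has exactly one component and every vertex lies in a block.
We let $w_s=w_s(y,z)$ count the connected configurations of $\cC$ on $s$ vertices by blocks and crossings, and we put $W(t):=\sum_{s\ge1}w_st^s$.
\end{definition}

A crossing needs four vertices, so $w_1$ and $w_2$ do not depend on $z$: each is $0$ or $y$.

\begin{lemma}\label{lem:finite}
We have $W_0=y\,\sigma(t)$, and $W_k$ is a polynomial in $t$ and $y$ for every $k\ge1$.
\end{lemma}

\begin{proof}
A connected configuration without crossings is a single block.
In one with $k\ge1$ crossings, each block $U$ is crossed by a chord of another block, so there are at most $2k$ blocks.
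If that chord has $a\ge1$ vertices of $U$ strictly on one side and $b\ge1$ strictly on the other, then $k\ge ab\ge a+b-1\ge|U|-3$.
Hence there are at most $2k(k+3)$ vertices.
\end{proof}

\begin{lemma}\label{lem:merge}
The series $C(x,y,z)$ counts the crossing-free partitions (respectively diagrams) with blocks of any size, with weight $x$ per vertex and $w_s$ per block of size $s$.
\end{lemma}

\begin{proof}
We first observe that \emph{a chord $e$ which crosses no block of a component does not cross its support}.
Indeed, each block lies in one of the two closed sides of $e$.
Blocks lying in opposite closed sides do not cross, so by connectedness one side contains all the blocks.

Now let $K\ne L$ be components of a configuration, with supports $X$ and $Y$.
By the observation, no chord of a block of $L$ crosses $X$.
In other words, no chord of $X$ crosses a block of $L$.
By the observation again, no chord of $X$ crosses $Y$.
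Moreover $X\ne Y$: a set which does not cross itself has at most three vertices, and we would get $K=\{X\}=L$.
So the supports are distinct and form a crossing-free diagram.

Conversely, take a crossing-free diagram and choose a connected configuration $K_X$ on each of its blocks $X$.
For $X\ne Y$, no block of $K_X$ crosses a block of $K_Y$.
Nor do they share a block $U$, since $U$ would cross no block of either, forcing $X=U=Y$.
The union of the $K_X$ therefore has the $K_X$ as its components, and their numbers of blocks and of crossings add up.
The two constructions are inverse to each other, and both send partitions to partitions.
\end{proof}

\subsection{Perfect matchings and partitions}

\begin{proposition}\label{prop:partitions}
For $S$-partitions we have $C=T/x$, where $T=x\Psi(T)$ and $\Psi(t):=1+W(t)$.
\end{proposition}

\begin{proof}
A non-empty crossing-free partition consists of the block of its first vertex, of size $s$ say, and of an arbitrary crossing-free partition in the gap following each of these $s$ vertices.
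By Lemma~\ref{lem:merge}, $C=1+\sum_s w_s(xC)^s$.
\end{proof}

\subsection{Chord and hyperchord diagrams}

\begin{proposition}\label{prop:diagrams}
For $S$-diagrams we have $C=1+(1+w_1)\,x\,(1+T)$, where $T=x\Psi(T)$ and
\[
\Psi(t):=(1+w_1)\bigg(\frac1{1+t}-\frac{w_2}{1+w_2}-\sum_{s\ge3}w_st^{s-2}\bigg)^{-1}.
\]
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:merge}.
Singletons cross nothing, so we discard them and give each vertex the weight $u:=(1+w_1)x$.
Call \defn{piece} a crossing-free diagram without singletons on vertices $0,\dots,n$, with $n\ge1$, and give it the weight $u^n\prod_X w_{|X|}$, the product being over its blocks.
If $T$ is the total weight of the pieces, then $C=1+u+uT$.
Gluing the last vertex of a piece to the first vertex of another gives a piece, and the weights multiply.
A piece is \defn{closed} if some block contains both $0$ and $n$.
Let $B$ be the total weight of the closed pieces.
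We claim that
\begin{equation}\label{eq:system}
T=(u+B)(1+T)
\qquad\text{and}\qquad
B=\frac{w_2}{1+w_2}\,T+\sum_{s\ge3}w_sT^{s-1}.
\end{equation}
Substituting the second equation in $u=T/(1+T)-B$ then gives $T=x\Psi(T)$.

For the first equation, the pieces in which $0$ lies in no block contribute $u(1+T)$.
In any other piece, let $j$ be the largest vertex sharing a block with $0$.
Every block lies in $[0,j]$ or in $[j,n]$, by the choice of $j$ if it contains $0$, and because it cannot cross the chord $0j$ otherwise.
So the piece is a closed piece on $[0,j]$, glued to an arbitrary piece on $[j,n]$ if $j<n$.
This contributes $B(1+T)$.

For the second equation, the block $\{0,n\}$ can be freely added to or removed from a piece, so the pieces having this block contribute $\frac{w_2}{1+w_2}T$.
Any other closed piece has a block $X\ni 0,n$ of size $s\ge3$, which cuts $[0,n]$ into $s-1$ closed intervals.
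Suppose that a block $Y\ne X$ lies in none of them, so that $\min Y<i<\max Y$ for some $i\in X$.
As $Y$ crosses neither the chord $0i$ nor the chord $in$, it contains $0$ and $n$.
Since $X$ and $Y$ are distinct and both strictly contain $\{0,n\}$, there are $0<p<q<n$ with $p$ in one of them and $q$ in the other.
Then the chords $0q$ and $pn$ cross, a contradiction.
Hence $X$ is unique, and the rest of the diagram consists of one piece on each interval.
These pieces are arbitrary, which gives the term $w_sT^{s-1}$.
\end{proof}

\subsection{Generating function of configurations with $k$ crossings}

\begin{proof}[Proof of Theorem~\ref{theo:rationality}]
In both propositions, $\Psi$ is a power series in $t$ and $z$ over $\Q(y)$.
All $W_i$ are rational in $t$ and $y$ by Lemma~\ref{lem:finite}, hence so are all $\Psi_i$ and their derivatives $\Psi_i^{(j)}$ with respect to $t$.
By Taylor's formula at $T_0$, the equation $T=x\Psi(T)$ reads
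\[
T=x\sum_{i,j\ge0}\frac{\Psi_i^{(j)}(T_0)}{j!}\,z^i\,\big(T_1z+T_2z^2+\cdots\big)^j .
\]
Let $k\ge1$.
In the coefficient of $z^k$ on the right, $T_k$ occurs only for $(i,j)=(0,1)$.
Thus
\begin{equation}\label{eq:recursion}
\big(1-x\Psi_0'(T_0)\big)\,T_k
=x\sum_{i+j\le k}\frac{\Psi_i^{(j)}(T_0)}{j!}\;[z^{k-i}]\big(T_1z+\dots+T_{k-1}z^{k-1}\big)^j .
\end{equation}
The factor on the left has constant term $1$, so it is non-zero.
By induction, every $T_k$ lies in $\Q(x,y,T_0)$.
Since $C$ and $T$ are affine functions of each other over $\Q(x,y)$, every $C_k$ lies in $\Q(x,y,C_0)$.
\end{proof}

\begin{remark}
We also recover the refinement of~\cite{PR} that $y$ can be eliminated for $S$-partitions and chord diagrams.
Setting $z=0$ gives $y=(C_0-1)/\sigma(xC_0)$ in the first case, and $\frac{y}{1+y}=\frac1{1+T_0}-\frac{x}{T_0}$ with $T_0=(C_0-1-x)/x$ in the second.
\end{remark}

\begin{example}\label{exm:one}
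A connected configuration with one crossing has two blocks, and only four vertices because a fifth would create a second crossing.
One block contains $\{1,3\}$ and the other contains $\{2,4\}$.
Hence $W_1=y^2t^4$ for matchings, partitions and chord diagrams.
For hyperchord diagrams, each block can be chosen in four ways and the two must differ, so $W_1=15y^2t^4$.
At $y=1$, Equation~\eqref{eq:recursion} gives for matchings and for chord diagrams respectively
\[
C_1=\frac{x^4C_0^4}{1-2x^2C_0}
\qquad\text{and}\qquad
C_1=\frac{T_0^4}{1-4x(1-T_0)^{-2}}=16x^4+320x^5+\cdots .
\]
\end{example}

\section{Asymptotic analysis}\label{sec:asymptotic}

In this section $y=1$, the set $S\ne\{1\}$ is arbitrary, and $\psi:=\Psi_0$.
We follow the probabilistic method commonly used to count simply generated trees, see~\cite{Janson}.

\begin{lemma}\label{lem:tau}
All $\Psi_k$ are series in $t^d$ with non-negative coefficients.
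Moreover $\psi(0)>0$, and the exponents occurring in $\psi$ have greatest common divisor $d$.
There is $\tau>0$, smaller than the radius of convergence of every $\Psi_k$, such that $\tau\psi'(\tau)=\psi(\tau)$.
\end{lemma}

\begin{proof}
For partitions, $\psi=1+\sigma$ and the other $\Psi_k=W_k$ are polynomials in $t^d$.
Either $\psi$ is a polynomial of degree at least $2$, or it tends to infinity as $t\to1$.

For diagrams, we have
\[
\Psi=\frac{(1+w_1)(1+t)}{1-G}
\qquad\text{with}\qquad
G:=(1+t)\bigg(\frac{w_2}{1+w_2}+\sum_{s\ge3}w_st^{s-2}\bigg).
\]
The series $G$ has non-negative coefficients and constant term at most $\frac12$, which gives the first two assertions.
The series $G_0$ is a non-constant polynomial or tends to infinity as $t\to1$, so $G_0(R)=1$ for some $R>0$.
The other $G_k$ are polynomials.
Hence all $\Psi_k$ converge on $[0,R)$, and $\psi$ tends to infinity as $t\to R$.

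In all cases, $t\psi'(t)/\psi(t)$ vanishes at $0$.
It tends to $\deg\psi\ge2$ if $\psi$ is a polynomial, and is otherwise unbounded, because $\log\psi$ tends to infinity at a finite point.
So it takes the value $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:asymptotic}]
As $C_k\ne0$, we have $S\ne\{1\}$.
Put $a_j(t):=[z^k](\Psi-\psi)^j$.
Lagrange inversion (Theorem~\ref{theo:lagrange}, over $\Q(z)$) and the binomial formula give
\begin{equation}\label{eq:lagrange}
[x^n]\,T_k=\frac1n\sum_{j=1}^k\binom nj\,[t^{n-1}]\,a_j(t)\,\psi(t)^{n-j}.
\end{equation}
Let $Z_n$ be a sum of $n$ independent variables with probability generating function $\psi(\tau t)/\psi(\tau)$.
Each has mean $1$ and variance $v:=\tau^2\psi''(\tau)/\psi(\tau)>0$.
With $\rho:=\tau/\psi(\tau)$ and $a_j(t)=\sum_i a_{j,i}t^i$, we have
\[
[t^{n-1}]\,a_j(t)\,\psi(t)^{n-j}
=\frac{\tau\rho^{-n}}{\psi(\tau)^j}\sum_{i}a_{j,i}\,\tau^i\;\mathbb P(Z_{n-j}=n-1-i),
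\]
where only multiples $i$ of $d$ contribute.
Let $n\to\infty$ with $d\mid n-1$.
By the local limit theorem (Theorem~\ref{theo:local}), $\sqrt n\,\mathbb P(Z_{n-j}=n-1-i)$ is bounded uniformly in $i$ and $n$, and tends to $d/\sqrt{2\pi v}$ for each such~$i$.
By dominated convergence, the last sum is $(a_j(\tau)+o(1))\,d/\sqrt{2\pi vn}$.

Since $T_k\ne0$, there is a largest index $r\le k$ with $a_r\ne0$.
Then $a_r(\tau)>0$, and the term $j=r$ dominates in~\eqref{eq:lagrange}:
\[
[x^n]\,T_k\sim\frac{d\,\tau}{\sqrt{2\pi v}}\cdot\frac{a_r(\tau)}{r!\,\psi(\tau)^r}\;n^{r-\frac32}\rho^{-n}.
\]
As $C_k=T_k/x$ for partitions and $C_k=(1+w_1)xT_k$ for diagrams, the theorem holds with
\[
\Lambda=\Lambda_0\,\frac{a_r(\tau)}{r!\,\psi(\tau)^r},
\qquad\text{where}\qquad
\Lambda_0:=\frac{d\,\psi(\tau)}{\sqrt{2\pi v}}
\quad\text{or}\quad
\Lambda_0:=\frac{(1+w_1)\rho\,\tau}{\sqrt{2\pi v}}
\quad\text{respectively}.
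\]
If $2\in S$, two crossing chords show that $W_1\ne0$, hence $\Psi_1\ne0$.
Then $a_k=\Psi_1^k\ne0$, so $r=k$ and $\lambda=\Psi_1(\tau)/\psi(\tau)$.
\end{proof}

\begin{example}
Table~\ref{table:values} is computed from the following data, where $\Psi_1$ comes from Example~\ref{exm:one}.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c}
\text{family} & \psi & \Psi_1 & \tau\\
\hline
\text{perfect matchings} & 1+t^2 & t^4 & 1\\
\text{partitions} & 1/(1-t) & t^4 & 1/2\\
\text{chord diagrams} & 2(1+t)/(1-t) & t^2\psi^2 & \sqrt2-1\\
\text{hyperchord diagrams} & 4(1-t^2)/(1-4t-t^2) & \frac{15}2t^2\psi^2 & \simeq0.121346
\end{array}
\]
In the last row, $\tau$ is the root of $8\tau=(1-\tau^2)^2$ in $(0,1)$.
\end{example}

\section{Limits of the theorem for restricted block sizes}\label{sec:limits}

The proof of Theorem~\ref{theo:rationality} used periodicity only through the rationality of $\sigma$.
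In particular, Equation~\eqref{eq:recursion} holds for every $S$.
We use it to show that the hypothesis cannot be weakened.

\begin{proposition}\label{prop:converse}
If $S$ is not ultimately periodic, then both for $S$-partitions and for $S$-diagrams there is $k\ge1$ such that $C_k\notin\C(x,y,C_0)$.
\end{proposition}

\begin{proof}
The set $S$ contains some $s\ge2$, and two disjoint interlaced blocks of size $s$ form a connected configuration.
So there is a least $k\ge1$ with $W_k\ne0$.
For $0<i<k$ we have $\Psi_i=0$ and thus $T_i=0$, and~\eqref{eq:recursion} becomes
\begin{equation}\label{eq:first}
\big(1-x\Psi_0'(T_0)\big)\,T_k=x\Psi_k(T_0).
\end{equation}
Here $\Psi_k=W_k$ for partitions and $\Psi_k=\Psi_0^2W_k/((1+w_1)t^2)$ for diagrams.
In both cases $\Psi_k$ is a non-zero element of the field $\mathbb L:=\C(y,t,\Psi_0(t))=\C(y,t,\sigma(t))$.

The invertible change of variable $t=T_0$, $x=t/\Psi_0(t)$ identifies $\C(x,y,C_0)$ with $\mathbb L$.
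Suppose that $C_k$, and hence $T_k$, lies in this field.
Then $\Psi_0'\in\mathbb L$ by~\eqref{eq:first}.
So $\mathbb L$ is stable under $d/dt$, and $\sigma'\in\mathbb L$.
Clearing the denominator and extracting the coefficient of a suitable power of $y$, we find polynomials $P,Q$ over $\C$ with
\[
Q(t,\sigma)\,\sigma'=P(t,\sigma)\qquad\text{and}\qquad Q(t,\sigma)\ne0 .
\]
By Painlev\'e's theorem (Theorem~\ref{theo:painleve}), $\sigma$ is given by a convergent Puiseux series near some point of the unit circle.
It therefore continues analytically across the circle at nearby points.
Since its coefficients are $0$ or $1$, Szeg\H{o}'s theorem (Theorem~\ref{theo:szego}) shows that $S$ is ultimately periodic, a contradiction.
\end{proof}

\appendix

\section{Classical tools}\label{app:tools}

The first two statements are used in Section~\ref{sec:asymptotic} and the last two in Section~\ref{sec:limits}.
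None is needed for Theorem~\ref{theo:rationality}.

\begin{theorem}[Lagrange inversion {\cite[Theorem~5.4.2]{Stanley}}]\label{theo:lagrange}
Let $\Psi$ be a power series over a field of characteristic zero, with $\Psi(0)\ne0$.
If $T=x\Psi(T)$, then $[x^n]\,T=\frac1n[t^{n-1}]\,\Psi(t)^n$ for all $n\ge1$.
\end{theorem}

\begin{theorem}[Local limit theorem {\cite[\S49]{GK}}]\label{theo:local}
Let $Z_n$ be a sum of $n$ independent copies of an integer random variable with mean $1$ and variance $0<v<\infty$, whose support contains $0$ and has greatest common divisor $d$.
Then, as $n\to\infty$ and uniformly over the multiples $m$ of $d$,
\[
\sqrt n\;\mathbb P(Z_n=m)=\frac{d}{\sqrt{2\pi v}}\,e^{-(m-n)^2/(2vn)}+o(1).
\]
\end{theorem}

\begin{theorem}[Painlev\'e, see {\cite[Section~3.3]{Hille}}]\label{theo:painleve}
For every rational function $F(t,f)$ over $\C$, there is a finite set $\Sigma\subset\C$ with the following property.
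If a solution of $f'=F(t,f)$ is analytic along a segment $[t_1,t_0)$ with $t_0\notin\Sigma$, then $t_0$ is a regular point, a pole or an algebraic branch point of this solution.
That is, near $t_0$ the solution is given by a convergent Puiseux series in $t-t_0$.
\end{theorem}

\begin{theorem}[Szeg\H{o} \cite{Szego}]\label{theo:szego}
If the coefficients of a power series take finitely many values, then either they are periodic from some point on, or the series cannot be continued analytically across any point of the unit circle.
\end{theorem}

\end{document}
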